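\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\conv}{conv}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prescribed Numbers of Interior Points]{Every Point Set with Many Interior Points contains\\ a Convex Polygon with Exactly $k$ Points Inside}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every integer $k\geq1$, every planar point set in general position with sufficiently many interior points spans a convex polygon with exactly $k$ points of the set inside. This answers a question of Avis, Hosono, and Urabe [\emph{Discrete Math.}\ 241:33--40, 2001], which had been settled for $k\leq3$.
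\end{abstract}

\maketitle

\section{Introduction}

Convex polygons spanned by a planar point set have mostly been studied in two settings. The Erd\H{o}s--Szekeres Theorem \cite{ES} asks nothing of the points inside the polygon, and the theory of empty polygons asks that there be none. This paper shows that the number of points inside can be prescribed exactly.

\subsection{Definitions}

Throughout, $P$ is a finite set of points in the plane, no three collinear. For $Q\subseteq P$, the \emph{corners} of $Q$ are the vertices of $\conv(Q)$, and the other points of $Q$ are its \emph{interior points}. Their numbers are $h(Q)$ and $\iota(Q)$. If $\iota(Q)=0$ then $Q$ is in \emph{convex position}. For a set $S$ in the plane let $[S]:=P\cap\conv(S)$. An \emph{island} is a set $Q$ with $[Q]=Q$. Intersecting an island with a convex set, or deleting one of its corners, gives an island.

An \emph{$m$-arc} of $Q$ is a sequence of $m$ consecutive corners of $Q$. It is \emph{empty} if its convex hull contains no other point of $P$. A point \emph{sees} an edge of a convex polygon if it lies strictly outside the half-plane that is bounded by the line of that edge and contains the polygon. Two sets are \emph{mutually avoiding} if no line through two points of one meets the convex hull of the other.

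If $y\notin\conv(Q)$, a \emph{window} of $Q$ around $y$ is a set of points of $Q$ that are consecutive in the radial order around $y$. Windows of islands are islands. Islands are preserved by small perturbations, so we may assume that no two points share a coordinate. They are also preserved by projective maps that keep the convex hull finite. In particular we may \emph{send $y$ to infinity} in the vertical direction, so that the radial order becomes the left-to-right order.

\subsection{Empty Polygons}

Every large point set spans an empty convex pentagon \cite{Harborth} and an empty convex hexagon \cite{Gerken,Nicolas}, but not necessarily an empty convex heptagon \cite{Horton}. Abel et al.\ \cite{Abel} extended the pentagon theorem to sets with a bounded number of collinear points. Their proof shrinks a large convex polygon until it is minimal. Shrinking is well suited to emptying a polygon. It is not suited to reaching a given positive number of interior points, because deleting one corner can expose many points at once.

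\subsection{The Interior Point Problem}

Avis, Hosono, and Urabe \cite{AHU} asked whether for every $k$ there is a least integer $g(k)$ such that every set $P$ with $\iota(P)\geq g(k)$ has an island with exactly $k$ interior points. The hypothesis must concern $\iota(P)$ rather than $|P|$, because of sets in convex position. They showed that $g(1)=1$ and $g(2)=4$, and Wei and Ding \cite{WD} proved that $g(3)=9$. See \cite{BHKU,Fevens} for lower bounds and related results. Bharadwaj, Govindarajan, and Sharma \cite{BGS} answered the question for sets with a bounded number of convex layers. As far as we know, the existence of $g(k)$ was open for every $k\geq4$. We prove it in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
For every integer $k\geq1$ there is an integer $g(k)$ such that every finite set in general position in the plane with at least $g(k)$ interior points has an island with exactly $k$ interior points.
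\end{theorem}

The proof uses compactness and gives no explicit bound on $g(k)$.

Call $P$ \emph{$k$-free} if no island has exactly $k$ interior points. Section~\ref{sec:avoid} shows that two mutually avoiding halves of an island contribute interior points independently, and that each can contribute more than half of the values $0,\dots,k$ unless it is almost in convex position. Section~\ref{sec:convex} shows that points in convex position are rare in a $k$-free set. Sections~\ref{sec:ext} and~\ref{sec:dense} deduce that if the theorem fails then there are $k$-free sets that fill a square densely. Section~\ref{sec:main} shows that this is impossible.

Mutually avoiding sets were introduced by Aronov et al.\ \cite{Aronov}. Windows in radial orders are used to count empty pentagons in \cite{AS,Nicolas26}. Lemma~\ref{lem:light} uses Clarkson--Shor sampling \cite{CS}, and Lemma~\ref{lem:grid} uses the standard energy increment argument. The last step of the proof adapts an idea of Solan, Solomon, and Weiss \cite{SSW} from their work on Danzer sets.

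\section{Mutually Avoiding Sets}\label{sec:avoid}

From now on $k$ is fixed, $P$ is $k$-free, and all constants may depend on $k$. We often use the following consequence of $k$-freeness.
\begin{itemize}
\item[$(*)$] If $z\in P$ sees all $k+1$ edges of an arc $c_0,\dots,c_{k+1}$, then the triangle $zc_0c_{k+1}$ contains a point of $P$ other than $z,c_0,\dots,c_{k+1}$.
\end{itemize}

\begin{lemma}\label{lem:jump}
If $Q$ and $Q\cup\{z\}$ are islands, then $z$ sees fewer than $(k+1)(\iota(Q)+1)$ edges of $\conv(Q)$. Hence $\iota(Q\cup\{z\})<(k+2)(\iota(Q)+1)$.
\end{lemma}

\begin{proof}
Otherwise the edges seen by $z$ include $\iota(Q)+1$ disjoint groups of $k+1$ consecutive edges. One of the corresponding arcs is empty, contrary to $(*)$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $A$ and $B$ are mutually avoiding and $A\cup B$ is an island, then $\iota(A)<k$ or $\iota(B)<k$.
\end{lemma}

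\begin{proof}
Suppose not. The radial order of $A$ is the same around every $b\in B$, and for a window $I$ of $A$ the number $f(I):=\iota(I\cup\{b\})$ does not depend on $b$. Define $f'(J)$ in the same way for windows $J$ of $B$.

Let $b\in J$. A point $a\in A$ in the interior of $\conv(I\cup J)$ lies inside a triangle spanned by $b$ and two other points of $I\cup J$. By avoidance both are in $I$, and so $a\in I$. The same holds with the two sides exchanged. Thus $I\cup J$ is an island with $f(I)+f'(J)$ interior points.

In particular $f$ does not take the value $k$. Let $a_1,\dots,a_m$ be a minimal window on which $f$ takes a value $K>k$. Send $b$ to infinity, upwards. The lower hull of this window has $m-K-1$ edges, and at least one of them skips a point. So for at least $K+1$ indices $i$, the segment $a_ia_{i+1}$ is not an edge of the lower hull, and some $a_j$ lies below its line. If $j<i$, then $f$ increases when $a_{i+1}$ is added to the prefix $a_1,\dots,a_i$. If $j>i+1$, then $f$ increases when $a_i$ is added to the suffix $a_{i+1},\dots,a_m$.

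Hence $f$ increases at least $(K+1)/2\geq(k+2)/2$ times along the prefixes or along the suffixes. The values just before these increases are distinct and less than $k$. So $f$ takes at least $(k+2)/2$ values in $\{0,\dots,k\}$, and so does $k-f'$. These two sets of values intersect, which gives an island with $k$ interior points.
\end{proof}

\section{Points in Convex Position}\label{sec:convex}

Lemma~\ref{lem:sum} says nothing when one side is in convex position. In this section we show that such sets are rare.

\begin{lemma}\label{lem:arcs}
For all $H$ and $\eps>0$, every sufficiently large island $Q$ has at most $\eps|Q|$ non-empty $H$-arcs.
\end{lemma}

\begin{proof}
Suppose not. Take many disjoint non-empty $H$-arcs and merge them $k$ at a time. This gives disjoint arcs $U_1,\dots,U_r$, in this order, with $\iota([U_i])\geq k$ and $r\geq c|Q|$ for a constant $c>0$. For $i\leq j$, let $U_{i,j}$ be the convex hull of the arc running from $U_i$ to $U_j$, with indices truncated to $1,\dots,r$. Let $K_{i,j}:=\conv(U_i\cup U_j)$. Disjoint arcs have disjoint hulls, and a line meets the hulls of at most two disjoint arcs.

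The \emph{depth} of a point is the least $d$ such that it lies in some $U_{a,a+d}$. Let $s$ be a large constant. By the pigeonhole principle, applied to a rapidly increasing sequence of $s+1$ constants, there are constants $d$ and $L$, with $L$ as large as we wish in terms of $d$, such that at most $|Q|/s$ points have depth in $(d,2L]$. Choose a random pair $i,j$ with $L<j-i\leq2L$. There are at least $rL/2$ such pairs.

If $i<i'<j'<j$ then $K_{i,j}$ and $K_{i',j'}$ are disjoint. So a given point lies in $K_{i,j}$ for at most one pair with a given sum $i+j$. The index ranges of these pairs overlap, so there are at most $4L+1$ of them. Thus with probability $1-O(1/(cs))$, every point of $[K_{i,j}]$ has depth at most $d$. Now $U_{a,a+d}$ meets $K_{i,j}$ only if $i$ or $j$ is in $[a,a+d]$. So in this event $[K_{i,j}]\subseteq N_i\cup N_j$, where $N_i:=[U_{i-d,i+d}]$.

Each point lies in $O(d)$ of the sets $N_i$. Thus with probability at least $3/4$, both $N_i$ and $N_j$ have size $O(d/c)$. Each line meets the hulls of $O(d)$ of these sets. So the probability that $N_i$ and $N_j$ have this size and are not mutually avoiding is $O(d^3/(c^2L))$. Hence for some pair, the island $[K_{i,j}]$ splits into two mutually avoiding parts containing $[U_i]$ and $[U_j]$. This contradicts Lemma~\ref{lem:sum}.
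\end{proof}

\begin{lemma}\label{lem:two}
There is an integer $W_0$ for which the following is impossible. A point $z\in P$ sees all the edges of an arc $C=(c_0,\dots,c_{W_0})$, and the set $Z$ of points of $P-C$ in the triangle $zc_0c_{W_0}$ is in convex position, with $\conv(Z)\cap\conv(C)=\varnothing$.
\end{lemma}

\begin{proof}
Send $z$ to infinity, upwards. Then $C$ spans the graph of a concave function, and $Z-\{z\}$ spans the graph of a convex function above it. By $(*)$, there is a point of $Z-\{z\}$ above every $k+1$ consecutive edges of $C$. The difference of the two functions is convex, so it is monotone over almost half of the edges of $C$. Restrict to this vertical strip, and reflect and shear.

We obtain an island consisting of \emph{upper} points $u_1,u_2,\dots$ on a convex increasing graph and \emph{lower} points $l_1,l_2,\dots$ on a concave decreasing graph. Every upper point is higher than every lower point. A lower point sees $u_iu_{i+1}$ if it is below the line of this edge, and symmetrically for upper points. Two facts are immediate. A point sees every edge of the other chain that begins to its left. If a point sees an edge, then it and all later points of its chain see that edge and all earlier edges.

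Call $(j,b)$ \emph{closed} if $l_b$ sees $u_{j-1}u_j$ and $u_j$ sees $l_{b-1}l_b$. In this case $\{u_i,\dots,u_j,l_a,\dots,l_b\}$ has $l_bu_j$ as a hull edge, and has no corners other than $u_i,u_j,l_a,l_b$. If $u_j$ is the first upper point to the right of $l_b$ then $(j,b)$ is closed. So for large $W_0$ there is a closed pair with $j,b\geq2k+4$.

The set $\{u_1,\dots,u_j,l_1,\dots,l_b\}$ is cut out by a horizontal strip, so it is an island. Delete corners other than $u_j$ and $l_b$ until $k+3$ points remain. The hull is not a triangle, since $P$ is $k$-free. So it is a quadrilateral $u_il_al_bu_j$. Then $u_{i+1}$ and $l_{a+1}$ are to the right of the line $l_au_i$. That is, $l_a$ sees $u_iu_{i+1}$ and $u_i$ sees $l_al_{a+1}$. Thus $(i,a)$, $(i+1,a)$ and $(i,a+1)$ are all closed.

Rename $(i,a)$ as $(j,b)$ and repeat the deletion. We obtain an island with $k+3$ points and hull $u_il_al_bu_j$, where now $(j+1,b)$ and $(j,b+1)$ are closed. The vector $u_{j+1}-u_j$ points up and to the right, and $l_{b+1}-l_b$ points down and to the right. So one of $u_{j+1}$ and $l_{b+1}$, say $u_{j+1}$, is to the right of the line $l_au_i$.

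Adding $u_{j+1}$ gives a set with $k+4$ points and four corners. Its hull has grown by the triangles $u_iu_ju_{j+1}$ and $u_ju_{j+1}l_b$. These contain no deleted point, since the deleted points are lower than $u_i$ and to the left of the line $l_bu_j$. So this set is an island with $k$ interior points, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
For every $\eps>0$ and every sufficiently large island $Q$, every set of interior points of $Q$ in convex position has at most $\eps|Q|$ points.
\end{lemma}

\begin{proof}
Suppose not, and extend such a set to a maximal subset $C$ of $Q$ in convex position. Every point of $Q$ outside $\conv(C)$ sees at least two edges of $\conv(C)$. At least $\eps|Q|$ edges have an endpoint interior to $Q$, and each of them is seen by some point of $Q$. Let $B:=100/\eps$, and let $W$ be a constant that is large in terms of $B$. Call a point of $Q$ outside $\conv(C)$ \emph{short} if it sees fewer than $2W$ edges.

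Only $o(|Q|)$ edges are seen by short points. Otherwise we could choose $\Omega(|Q|)$ short points whose ranges of seen edges are pairwise separated by an edge. In the island spanned by $C$ and these points, each of them is the middle of a non-empty $3$-arc, contrary to Lemma~\ref{lem:arcs}.

So ranges of length at least $2W$ cover at least $\eps|Q|/2$ edges, and some disjoint subfamily of them covers a third as many. Thus at least $\eps|Q|/12$ arcs with $W$ edges are seen entirely by a single point. Of these arcs, $o(|Q|)$ are non-empty by Lemma~\ref{lem:arcs}, and $o(|Q|)$ have an edge seen by a short point. A point sees some but not all edges of at most $2W$ such arcs. Hence there is an empty arc $c_0,\dots,c_W$, with edges $e_i=c_{i-1}c_i$, such that
\begin{itemize}
\item some point $z\in Q$ sees all its edges,
\item no short point sees any of its edges, and
\item at most $BW$ points see some but not all of its edges.
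\end{itemize}
Choose $z$ so that the triangle $T=zc_0c_W$ is minimal. Then every point of $P$ in $T$, other than $z$ and the arc, sees exactly one of $e_1$ and $e_W$. By $(*)$, one of these points sees one of the middle $k+1$ edges. By symmetry assume that it sees $e_1$.

Let $Z$ be the set of points of $P$ in $T$ that see $e_1$ and not $e_W$. Both $Z$ and $Z\cup\{c_0,\dots,c_W\}$ are islands, and $|Z|\leq BW$. The line of $e_1$ separates $Z$ from the arc. Each $u\in Z$ sees an initial segment $e_1,\dots,e_{\tau(u)}$, and $\tau(u)>W/3$ for some $u$.

Let $W_0\leq b\leq W/3$. Among the points of $Z$ that see $e_{b+1}$, let $u_b$ minimise the angle $c_{b+1}c_bu_b$. The edges $e_1,\dots,e_b$ lie on one side of the line $c_bu_b$. A point of $Z$ on the other side would see a later edge, hence $e_{b+1}$, and would make a smaller angle. So this line supports $\conv(Z)$, and $u_b$ is a corner of $Z$. Moreover $b<\tau(u_b)\leq b+k$ by $(*)$.

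Let $\Delta_b$ be the triangle $u_bc_{b-W_0}c_b$. Every $u\in Z\cap\Delta_b$ satisfies $b-W_0<\tau(u)\leq b+k$. Let $b$ range over the multiples of $W_0+k$. Then the sets $Z\cap\Delta_b$ are disjoint, so for $\Omega(W)$ values of $b$ we have $|Z\cap\Delta_b|<H$, where $H$ depends only on $B$.

The set $\conv(Z)\cap\Delta_b$ is the part of $\conv(Z)$ on one side of the line $u_bc_{b-W_0}$. It therefore lies in the hull of an $H$-arc of $Z$ that starts at $u_b$. If this arc were empty, then $Z\cap\Delta_b$ would be in convex position, contrary to Lemma~\ref{lem:two}. Thus $Z$ has $\Omega(W)$ non-empty $H$-arcs. For large $W$ this contradicts Lemma~\ref{lem:arcs}.
\end{proof}

Every interior point of an island $Q$ is inside a triangle of corners. Hence
\begin{equation}\label{eq:trim}
\text{$Q$ contains an island of size at most $4\iota(Q)$ with the same interior points.}
\end{equation}

\begin{corollary}\label{cor:parts}
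For every $r$, if an island with sufficiently many interior points is partitioned into $r$ parts, then some part has at least $k$ interior points.
\end{corollary}

\begin{proof}
Otherwise all but $rk$ of the interior points are covered by $r$ sets in convex position. This contradicts \eqref{eq:trim} and Lemma~\ref{lem:linear}.
\end{proof}

\begin{lemma}\label{lem:windows}
For every $\eps>0$ the following holds for all sufficiently large $L$. Partition an island $V$ into windows around a point $y\notin\conv(V)$. Suppose that each window has $L$ points, except that the first and last may have fewer. Choose a subset in convex position from each window. Then the total size of these subsets is at most $\eps|V|+h(V)+3L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, at most $\eps L/2$ points chosen from a full window are interior to it. It remains to count the hull edges of the windows. Send $y$ to infinity, and let $w\leq|V|/L+2$ be the number of windows. By symmetry it suffices to show that at most $\eps|V|/4+O(1)$ edges of the lower hulls of the windows are not edges of $\conv(V)$, where $O(1)$ is independent of $L$.

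Call such an edge \emph{early} if a point of an earlier window lies below its line, and \emph{late} otherwise. By Lemma~\ref{lem:linear}, for each $B$ there is $N(B)$ such that for $m\geq N(B)$, a triangle with $m-1$ interior points in convex position contains more than $2Bm+10$ points.

We first count late edges. Let $N:=N(B)$. For a late edge $e$, let $z(e)$ be the leftmost point of a later window below the line of $e$. The late edges of a window are consecutive, and $z(e)$ moves weakly right as $e$ moves left. Split them into groups of $N$ consecutive edges, leaving out fewer than $N$ per window. If a group has leftmost edge $e$ and rightmost edge $e'$, its \emph{range} is the open interval of abscissas from $z(e')$ to $z(e)$.

The triangle spanned by $z(e)$ and the two ends of the group has the other $N-1$ vertices of the group in its interior. Its part to the right of the group is below the line of $e'$. So at least $BN$ points lie strictly between the ends of the group, or at least $BN$ points lie in the range. The first case occurs for at most $|V|/(BN)$ groups. In the second case call the range \emph{heavy}.

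Let $e$ be a late edge of a window $W$, and let $e^*$ be a late edge of a later window $W^*$. If $z(e)$ is to the right of $W^*$, then each of the two edges is above the line of the other. So $e^*$ has the larger slope, and $z(e^*)$ is not to the right of $z(e)$. Otherwise $z(e)$ is to the left of $z(e^*)$. Hence each range of $W$ either contains all ranges of $W^*$ or is disjoint from them all. The ranges of one window are disjoint.

To each heavy range that contains a heavy range of a later window, assign the earliest such window. This assignment is injective, and the remaining heavy ranges are pairwise disjoint. So there are at most $w+|V|/(BN)$ heavy ranges. The number $\lambda$ of late edges therefore satisfies
$$\lambda\leq 2|V|/B+2Nw\enspace.$$

Now consider the early edges of a window $W$. The lower hull of $W$, the lower hull of the earlier points, their lower common tangent, and the segment joining the last earlier point to the first point of $W$ enclose an empty polygon. Triangulate it. Each early edge lies in a triangle whose apex is on the earlier hull, and the edges with a common apex form a \emph{fan}.

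Each edge of the earlier hull on this polygon is a late edge or a previous common tangent, and it occurs for only one $W$. So there are at most $\lambda+2w$ fans in all. A fan with $m\geq N(B')$ edges has at least $B'm$ points of $W$ strictly between its ends. Thus there are at most $|V|/B'+N(B')(\lambda+2w)$ early edges. Choosing $B'$, then $B$, and then $L$ large completes the proof.
\end{proof}

\section{Extensions of Islands}\label{sec:ext}

We now remove half of the avoidance hypothesis from Lemma~\ref{lem:sum}.

\begin{lemma}\label{lem:onesided}
There is an integer $j_0$ with the following property. Let $X\cup Y$ be an island, where $\conv(X)\cap\conv(Y)=\varnothing$ and no line through two points of $Y$ meets $\conv(X)$. If $\iota(Y)\geq j_0$ then $\iota(X)<k$.
\end{lemma}

\begin{proof}
Suppose that $\iota(X)\geq k$. Replace $X$ by a minimal subset such that $X\cup Y$ is an island and $\iota(X)\geq k$. We claim that $|X|$ is at most a constant $w$.

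If $z\in X$ is a corner of $X\cup Y$ then $\iota(X-\{z\})<k$. So $\iota(X)$ is bounded by Lemma~\ref{lem:jump}. Deleting $z$ exposes an interior point of $X$, and each interior point is exposed by at most three corners. So the number of such $z$ is bounded. Every other corner of $X$ is incident to an edge of $\conv(X)$ that is seen by one of the two points of $Y$ on the outer common tangents of $X$ and $Y$. For each $y\in Y$ the set $X\cup\{y\}$ is an island, so $y$ sees a bounded number of edges by Lemma~\ref{lem:jump}. This proves the claim.

The radial order of $Y$ is the same around every point of $X$. The lines through two points of $X$ cut this order into at most $w^2$ windows. By Corollary~\ref{cor:parts}, if $j_0$ is large then one of these windows $Y'$ has $\iota(Y')\geq k$. The sets $X$ and $Y'$ are mutually avoiding. As in the proof of Lemma~\ref{lem:sum}, a point of $Y$ inside $\conv(X\cup Y')$ lies between two points of $Y'$ in the radial order. So $X\cup Y'$ is an island, contrary to Lemma~\ref{lem:sum}.
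\end{proof}

\begin{lemma}\label{lem:ext}
For every $K$ there is a constant $f$ with the following property. Let $Y$ be an island with $\iota(Y)\geq j_0$. Let $M\subseteq P$ be such that $|[Y\cup\{v\}]|\leq K$ for all $v\in M$. Then $M$ has a subset in convex position of size at least $|M|/f-f$.
\end{lemma}

\begin{proof}
We use induction on $K-|Y|$. Discard the points of $M$ in $Y$. Keep at least a $K^{-4}$ fraction of the others, lying in one cell $\Gamma$ of the arrangement of lines spanned by $Y$. This cell is outside $\conv(Y)$. A \emph{stray} of $v$ is a point of $[Y\cup\{v\}]$ that is in neither $Y$ nor $\Gamma$.

Let $\ell$ be a line through two points of $Y$, and let $H$ be the closed side of $\ell$ that does not contain $\Gamma$. For $M'\subseteq M$, let $pq$ be the segment $\ell\cap\conv(Y\cup M')$. Since $Y$ has a point on $pq$,
$$H\cap\conv(Y\cup M')=\conv((Y\cap H)\cup\{p\})\;\cup\;\conv((Y\cap H)\cup\{q\})\enspace.$$
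Call these two sets the \emph{wings} of $M'$ at $\ell$. As $M'$ varies, the wings at a given end of $\ell$ are nested. Each wing of $M'$ is contained in $\conv(Y\cup\{v\})$ for some $v\in M'$, because a hull edge that meets $\ell$ has an endpoint in $Y$.

Suppose that the set $M'$ of points with no stray is at least half of $M$. Then $X:=[Y\cup M']-Y$ is contained in $\Gamma$. By Lemma~\ref{lem:onesided}, $\iota(X)<k$, and we are done.

Otherwise, at least a $1/(2K^2)$ fraction of $M$ have a stray in the wing at the same end of the same line. By nestedness these points have a common stray $z$. Keep only these points, replace $Y$ by $[Y\cup\{z\}]$, and apply induction.
\end{proof}

Fix $t\geq2j_0$ such that Lemma~\ref{lem:windows} holds with $\eps=1/20$ and $L=t$. Let $Y$ be an island and let $v\notin\conv(Y)$. For $y\in Y$, let $N(v,y)$ be the window of $Y$ around $v$ that consists of $y$ and the next $t-1$ points anticlockwise, if they exist. The pair $(v,y)$ is \emph{$K$-light} if $N(v,y)$ exists and $|[N(v,y)\cup\{v\}]|\leq K$. A non-empty island $Q$ is \emph{$C$-deep} if $h(Q)\leq|Q|/C$.

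\begin{lemma}\label{lem:light}
For every $K$ there is a constant $C$ with the following property. Let $Y,V_1,\dots,V_R$ be $C$-deep islands, and let $V:=\bigcup V_i$. Suppose that a line separates $Y$ from $V$, that no line through a point of $Y$ meets the hulls of two of the $V_i$, and that $|V|\geq C|Y|$. Then fewer than half of the pairs in $V\times Y$ are $K$-light.
\end{lemma}

\begin{proof}
Suppose not. Fix $v$ and apply Lemma~\ref{lem:windows} to the $t$ shifted partitions of $Y$. This shows that at most $|Y|/10+2h(Y)+6t\leq|Y|/4$ of the windows $N(v,y)$ have fewer than $j_0$ interior points. So at least a quarter of all pairs are \emph{good}, meaning that they are $K$-light and $\iota(N(v,y))\geq j_0$.

For fixed $y$, say that two points $v,v'$ that form good pairs with $y$ \emph{conflict} if $v'\in[N(v,y)\cup\{v\}]$ or vice versa. The conflict graph is $(2K+1)$-colourable. Let $I_y$ be a largest colour class. Then $\sum_y|I_y|\geq c|V||Y|$, where $c:=1/(8K+4)$.

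Make the separating line vertical and apply point-line duality, $p\mapsto p^*$. The radial order of $Y$ around $v$ becomes the order in which $v^*$ crosses the arrangement $\mathcal A$ of the lines dual to $Y$. The \emph{type} of $v\in I_y$ consists of the ordered window $N(v,y)=(y_1,\dots,y_t)$ and the edge of $\mathcal A$ on $y^*$ that $v^*$ crosses.

\begin{claim}
The points of $I_y$ of a given type are consecutive within $I_y$ in the radial order around $y$.
\end{claim}

\begin{proof}
Let $v$ and $v''$ have the same type, and let $v'\in I_y$ lie between them. Since $v$ and $v''$ do not conflict, their dual lines bound a convex quadrilateral with $y_i^*$ and $y_{i+1}^*$ for each $i<t$. No other line of $\mathcal A$ crosses the first quadrilateral, since three of its sides are not crossed. By induction the same holds for all the quadrilaterals.

The line $(v')^*$ enters the first quadrilateral through $y_1^*$. Suppose that it leaves one of the quadrilaterals through $v^*$. Then the line $vv'$ meets the hulls of both $N(v,y)$ and $N(v',y)$, so $v$ and $v'$ conflict. The same applies to $v''$. Hence $v'$ has the same type as $v$.
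\end{proof}

Next we show that there are $O(|Y|^2)$ types in total. Up to $t!$ choices, a type is determined by the first and last edges of $\mathcal A$ crossed. Up to a further constant factor, it is determined by a pair of vertices of $\mathcal A$ whose connecting segment crosses at most $t$ lines. Keep each line independently with probability $1/2$. Such a pair then lies on a common face with probability at least $2^{-t-4}$. By the Zone Theorem \cite[Section~6.4]{Matousek}, the sum of the squared face sizes in an arrangement of $n$ lines is $O(n^2)$. The bound follows.

Thus for some $y$, the set $I_y$ has at least $c|V|/2$ points and at most $C'|Y|$ types, for a constant $C'$. Let $f$ be given by Lemma~\ref{lem:ext}. Choose $L\geq32f^2/c$ such that Lemma~\ref{lem:windows} holds with $\eps=c/(32f)$, and partition each $V_i$ into windows of size $L$ around $y$.

By the claim, at most $C'|Y|$ windows contain two types. For large $C$, the other windows contain at least $c|V|/4$ points of $I_y$. Lemma~\ref{lem:ext} applies to the points of $I_y$ in each of them. It gives subsets in convex position of total size at least
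$$\frac{c|V|}{4f}-f\Big(\frac{|V|}{L}+R\Big)\enspace.$$
Lemma~\ref{lem:windows} bounds this total by $\eps|V|+|V|/C+3LR$. Since $R\leq|V|/C$, this is a contradiction for large $C$.
\end{proof}

\begin{corollary}\label{cor:doubling}
There is a constant $C_0$ with the following property. Let $Y,V_1,\dots,V_R$ be $C_0$-deep islands that satisfy the two separation hypotheses of Lemma~\ref{lem:light}. If the average of $|[Y\cup\{v\}]|$ over $v\in V$ is at most $8|Y|$, then $|V|<C_0|Y|$.
\end{corollary}

\begin{proof}
A point other than $v$ lies in at most $t$ of the sets $[N(v,y)\cup\{v\}]$. By Markov's inequality, at least half of the pairs are $(32t+4)$-light.
\end{proof}

\section{Dense Point Sets}\label{sec:dense}

From now on assume that there are $k$-free sets with arbitrarily many interior points.

\begin{lemma}\label{lem:grid}
For every $N\geq4$ there is a $k$-free set in a rectangle that is cut by vertical and horizontal lines into $N\times N$ cells, such that the number of points in each cell is positive and within a factor $1\pm1/N$ of the mean.
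\end{lemma}

\begin{proof}
By \eqref{eq:trim} and Lemma~\ref{lem:linear}, there are $k$-free sets $P$ of arbitrarily large size $n$ in which every subset in convex position has $o(n)$ points. We choose constants $\delta,K,M,m_0$ in this order, and then let $n$ be large, ignoring rounding. Let $\delta$ be small in terms of $N$, and let $K:=40t/\delta$.

Cut $P$ by vertical lines into $M$ \emph{blocks} of equal size. For large $M$, Lemma~\ref{lem:light} applies with $V$ the left half of $P$ and $Y$ any block in the right half. So for some $v\in V$ there are $n/4$ points $y$ in the right half for which $(v,y)$ is not $K$-light with respect to the block of $y$. Call these points \emph{loose}. Let $T$ be the set of points to the right of $v$.

For $m\leq m_0+1$, partition $T$ into $N^m$ equal windows around $v$. For such a window $W$, let $\mu_W$ be the distribution of its points among the blocks. Call a block \emph{sparse} in $W$ if its $\mu_W$-mass is less than $\delta$. A block has at most $t|W|/K+t$ loose points in $W$. So at most $|W|/20$ loose points of $W$ lie in blocks that are not sparse. Hence at each level $m$, the sparse blocks have total mass at least $1/10$ in at least a ninth of the windows.

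The mean of $\|\mu_W\|_2^2$ at level $m$ is at most $1$. Its increase from level $m$ to level $m+1$ is the mean of $\|\mu_{W'}-\mu_W\|_2^2$, where $W'$ ranges over the $N$ children of $W$. For some $m$ this increase is at most $1/m_0$. So for large $m_0$ there is a window $W$ whose sparse blocks have mass at least $1/10$, and whose children all satisfy $\|\mu_{W'}-\mu_W\|_1\leq\delta/N^3$.

We claim that some interval $J$ of blocks has mass $\mu_W(J)\geq\delta$ and contains no block of mass more than $\mu_W(J)/N^3$. Suppose not. Start with the interval of all blocks. In each round, discard the intervals of mass less than $\delta$, and split each other interval by removing a heaviest block. After $s$ rounds, mass at most $(1-N^{-3})^s$ remains. So the sparse blocks have total mass at most $(1-N^{-3})^s+2^{s+2}\delta$. For suitable $s$ and small $\delta$ this is less than $1/10$, which proves the claim.

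Cut $J$ into $N$ intervals of mass $\mu_W(J)(N^{-1}\pm N^{-3})$. These intervals and the children of $W$ define $N^2$ cells with the required numbers of points. Finally, apply a projective map that keeps vertical lines vertical and makes the lines through $v$ horizontal.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $\eps>0$ there is a $k$-free set that has a point within distance $\eps$ of each point of the unit square.
\end{lemma}

\begin{proof}
Take the sets from Lemma~\ref{lem:grid} and let $N\to\infty$, passing to subsequences when needed. Parametrise each side of the rectangle piecewise linearly by $[0,1]$, with $i/N$ corresponding to the $i$-th grid line. For a parameter interval $I$, let $|I|$ be its length, and let $x(I)$ and $y(I)$ be the lengths of its horizontal and vertical images. We write $I\times J$ for the image of this product.

The \emph{mass} of a region is the area of its preimage. A convex curve meets $O(N)$ cells. So the fraction of points in a convex region is its mass up to $O(1/N)$. Likewise, if the mass is bounded below then these points form a $C_0$-deep island for large $N$.

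Unless stated otherwise, intervals are closed subintervals of $J^*:=[\frac13,\frac23]$ with rational endpoints, chosen independently of $N$. \emph{Neighbours} are adjacent intervals of equal length. Let $M:=2\lceil C_0\rceil$. If $J_1,\dots,J_M$ are the equal parts of $J$, let $r_y(J):=y(J)/\min_iy(J_i)$. Define $r_x(J)$ in the same way.

\begin{claim}\label{claim:ratio}
For all neighbours $I,I'$ and every interval $J$, if $N$ is large then
$$x(I')/x(I)\leq r_y(J)\quad\text{and}\quad y(I')/y(I)\leq r_x(J)\enspace.$$
\end{claim}

\begin{proof}
Suppose that the first inequality fails. Let $I''\subseteq[0,1]$ be the other neighbour of $I'$. Let $V$ be the set of points in $I''\times J$, and let $Y_i$ be the set of points in $I\times J_i$. A ray from $v\in V$ that meets $I\times J$ has absolute slope at most $y(J)/x(I')$. So it meets at most two of the boxes $I\times J_i$. Hence the sets $\conv(Y_i\cup\{v\})$ cover each point other than $v$ at most twice. They lie in a box of mass $3|I||J|$. So for some $i$, the average of $|[Y_i\cup\{v\}]|$ is at most $8|Y_i|$. Since $|V|/|Y_i|\to M$, this contradicts Corollary~\ref{cor:doubling}. The second inequality is symmetric.
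\end{proof}

Let $\Lambda:=\log r_y(J^*)$. Note that $r_x(J)\leq MD^M$, where $D$ is the largest $x$-ratio of neighbouring parts of $J$, and likewise for $y$.

First suppose that $\Lambda$ is bounded. By Claim~\ref{claim:ratio}, all ratios of neighbours in both coordinates are eventually at most a constant $D$. So each half of an interval has at most $D/(D+1)$ of its image length. Rescale $J^*\times J^*$ to the unit square. Its dyadic boxes of a high enough fixed level have diameter at most $\eps$, and they all contain points for large $N$. This proves the lemma in this case.

Now suppose that $\Lambda\to\infty$. We derive a contradiction. Let
$$\phi_x(I):=\lim\Lambda^{-1}\log\big(x(I)/x(J^*)\big)\enspace,$$
and define $\phi_y$ in the same way. Applying Claim~\ref{claim:ratio} alternately in the two coordinates shows that both functions $\phi$ are finite and have the following properties, where $c:=M^{-3}$:
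\begin{enumerate}
\item[(a)] if $I$ and $I'$ are adjacent then $\phi(I\cup I')=\max\{\phi(I),\phi(I')\}$;
\item[(b)] the values of $\phi$ on neighbours differ by at most $M$;
\item[(c)] every interval contains neighbours on which the values of $\phi$ differ by at least $c$.
\end{enumerate}
By (c), every interval contains intervals on which $\phi$ is arbitrarily negative.

Let $R:=2\lceil C_0\rceil$. By (a), repeated halving gives nested intervals with a constant value of $\phi_y$ that shrink to a point $a$ inside $J^*$. By (b), the supremum of $\phi_y$ over intervals in $(a,a+\eta)$ decreases to a finite limit as $\eta\to0$. So there is an interval $J_0$ that contains $R+1$ disjoint intervals with $\phi_y\geq\phi_y(J_0)-c/8$. In the gaps between them choose intervals $J_1,\dots,J_R$ with $\phi_y(J_i)\leq\phi_y(J_0)-2c$.

Cut $J^*$ into fifths $E_1,\dots,E_5$. Choose intervals $F_-\subseteq E_1$ and $F_+\subseteq E_5$ on which $\phi_x$ is at most $\min\{\phi_x(E_2),\phi_x(E_4)\}-2c$. Choose neighbours $I,I'\subseteq E_3$ such that $\phi_x(I')\geq\phi_x(I)+c$ and $|I|\leq|F_\pm||J_i|$ for all $i$. Let $F$ be whichever of $F_\pm$ is on the same side of $I$ as $I'$.

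Scale so that $y(J_0)=1$ and the horizontal distance from $I$ to $F$ is $1$. Let $\delta:=x(I)$ and $L:=e^{c\Lambda/2}$. For large $N$ we have $L\delta=o(x(I'))$ and $x(I')\leq1$. The boxes $F\times J_i$ have sides at most $L^{-2}$, and their mutual distances are at least $L^{-1/2}$.

Let $J\subseteq J_0$, depending on $N$, maximise $|J|$ subject to $y(J)=\delta$. Since $\phi_x(I)$ is finite, $|J|$ is bounded below. The box $U:=I\times J$ is a $\delta\times\delta$ square of mass $m:=|I||J|$.

Let $K_i:=\conv(U\cup(F\times J_i))$. Within horizontal distance $L\delta$ of $I$, the vertical sections of $K_i$ have length at most $3\delta$. This part of $K_i$ lies over $I\cup I'$, so by the choice of $J$ it has mass at most $6m$. The rest of $K_i$ has mass at least $|F||J_i|\geq m$. Cut off its initial portion of mass exactly $m$ by a vertical line, and let $V_i$ be the set of points in this portion.

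The slopes of the lines from $U$ to $\conv(V_i)$ lie in an interval of length $O(1/L)$. For different $i$ these intervals are $\Omega(L^{-1/2})$ apart. For $v\in V_i$, the region $\conv(U\cup\{v\})$ has mass at most $7m$. So Corollary~\ref{cor:doubling} applies, with $Y$ the set of points in $U$. But $|V|/|Y|\to R$, a contradiction.
\end{proof}

\section{Exactly $k$ Interior Points}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. A sequence $(P_n)$ of $k$-free sets is \emph{ample} if $\iota(P_n\cap\Sigma)\to\infty$ for every open angular sector $\Sigma$, with any apex.

\begin{lemma}\label{lem:ample}
Let $(P_n)$ be ample. If some open disc contains a bounded number of points of $P_n$, then so does every bounded set.
\end{lemma}

\begin{proof}
Suppose not. Pass to a subsequence along which the number of points in each rational disc converges or tends to infinity. Let $H$ be the set of points all of whose neighbourhoods contain unboundedly many points of $P_n$. Then $H$ is closed and is not the whole plane, and we may assume that it is non-empty. Outside $H$ the sets $P_n$ converge to a locally finite multiset.

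Take an open disc that misses $H$ and has a point of $H$ on its boundary. Choose affine coordinates in which this point is the origin, and the segment $\{0\}\times(0,1]$ lies in the disc and misses the limit multiset. Let $\rho>0$ be a small constant depending only on $k$, and let $\Gamma:=\{(x,y):|x|\leq y+\rho\}$. After a horizontal stretch, $\Gamma$ contains no point of $P_n$ with $\rho\leq y\leq1$ for large $n$. Let $T_n$ be the island of points in $\Gamma$ with $y<\rho$. It includes all the points near the origin.

\emph{Case 1: $\iota(T_n)<j_0$ for all large $n$.} Split the boundary of $\conv(T_n)$ into arcs with $k+1$ edges. For fixed $\eta>0$, only boundedly many of these arcs are non-empty, or have length more than $\eta$, or turn by more than $\eta$. Unboundedly many of them come within distance $\eta$ of the origin. So along a subsequence there are empty arcs $A$ that shrink to the origin, and whose outer normals converge to a vector $\nu$.

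Add to $\conv(A)$ the cone of directions within angle $\pi/4$ of $\nu$. By ampleness the resulting region contains a point of $P_n-A$. Let $z$ be the first such point in direction $\nu$. It is outside $\conv(T_n)$, so it is bounded away from the origin, and it sees all the edges of $A$. The triangle spanned by $z$ and the ends of $A$ contains no other point of $P_n-A$. This contradicts $(*)$.

\emph{Case 2: $\iota(T_n)\geq j_0$ for infinitely many $n$.} Take such an $n$, large. For an interval $S\subseteq[-1,1]$, let $\Gamma_S$ be the cone spanned by the vectors $(s,1)$ with $s\in S$. Let $Y_1$ be the smallest set of highest points of $T_n$ with $\iota(Y_1)\geq j_0$. By Lemma~\ref{lem:jump}, $\iota(Y_1)$ is bounded. Every point of $P_n-Y_1$ in $\conv(Y_1)+\Gamma_{[-1,1]}$ has $y>1$. If such a point lies in $\conv(Y_1)+\Gamma_S$, then its direction from any point of $\conv(Y_1)$ is $(s,1)$ with $s$ within $O(\rho)$ of $S$.

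Say that an edge of $\conv(Y_1)$ \emph{faces} $s$ if its outer normal has positive inner product with $(s,1)$. Only boundedly many edges face all of $[\frac12,1]$. Otherwise $k+1$ consecutive such edges form an empty arc $A$, and the lowest point of $P_n-Y_1$ in $\conv(A)+\Gamma_{[0.6,0.9]}$ contradicts $(*)$. The same holds for $[-1,-\frac12]$.

Choose a set $G$ of at most $3j_0$ corners of $Y_1$ with $\iota([G])\geq j_0$, and let
$$Y:=Y_1\cap\big(\conv(G)+\Gamma_{[-1/2,1/2]}\big)\enspace.$$
A corner of $Y_1$ in $Y-G$ has an edge that faces some $s\in[-\frac12,\frac12]$. This edge faces all of $[\frac12,1]$ or all of $[-1,-\frac12]$. So $|Y|\leq w$ for a constant $w$ that is independent of $\rho$.

Cut $[-\frac12,\frac12]$ into $3w^2$ equal intervals. Some three consecutive intervals contain no $s$ for which $(s,1)$ is parallel to a line spanned by $Y$. Let $S$ be the middle one. Let $X$ be the set of points of $P_n$ in $\conv(Y)+\Gamma_S$ with $y>1$. Then $X\cup Y$ is an island. If $\rho$ is small in terms of $w$, then no line spanned by $Y$ meets $\conv(X)$. By ampleness $\iota(X)\geq k$, contrary to Lemma~\ref{lem:onesided}.
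\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for $k$. Let $P$ be given by Lemma~\ref{lem:dense} for a small $\eps$, and let $d(p)$ be the distance from $p$ to $P$. Start at a point $p\notin P$ near the centre of the square. As long as some $p'$ within distance $\eps^{-1/2}d(p)$ of $p$ has $d(p')>2d(p)$, move to $p'$. The total movement is at most $2\eps^{1/2}$, so the process stays in the square and stops. Translate the final point to the origin and scale by $1/d(p)$.

Letting $\eps\to0$ gives an ample sequence in which the open unit disc is empty. By Lemma~\ref{lem:ample}, a subsequence converges to a locally finite multiset $S$. Every closed disc of radius $2$ meets $S$. We count the points of $S$ with multiplicity.

Any sequence of affine images of $S$ can be approximated by an ample sequence. To see this, apply the $m$-th map to a sufficiently late member of our sequence. So Lemma~\ref{lem:ample} gives the following.
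\begin{itemize}
\item[$(\dagger)$] If a sequence of affine images of $S$ has a bounded number of points in some open disc, then it has a bounded number of points in every bounded set.
\end{itemize}

Call a positive integer $j$ \emph{attainable} if for every $\eta>0$, some affine image of $S$ has exactly $j$ points in the open unit disc, all within distance $\eta$ of the origin. The multiplicity of any point of $S$ is attainable. By $(\dagger)$ there is a largest attainable $j$.

Take images witnessing this, with $\eta\to0$. Shrink each of them so that the nearest other point is at distance exactly $1$ from the origin. By $(\dagger)$, a subsequence converges to a locally finite multiset $S'$. It has $j$ points at the origin and a point $q$ at distance $1$. Let $\ell$ be the line through the origin and $q$.

For each $\lambda$, consider the segment of $\ell$ of length $2\lambda$ centred at the origin. A thin enough rectangle around this segment contains no point of $S'$ off $\ell$. Map this rectangle onto $[-1,1]^2$, approximate $S'$ by affine images of $S$, and let $\lambda\to\infty$.

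If $\ell$ contains infinitely many points of $S'$, then we obtain images with unboundedly many points in the square, all arbitrarily close to one line. This contradicts $(\dagger)$. Otherwise $\ell$ contains finitely many points of $S'$, say $j'$. Then $j'>j$ and $j'$ is attainable. This final contradiction proves the theorem.
\end{proof}

Our argument leaves the growth of $g(k)$ undetermined. It also uses general position throughout, so it does not give an analogue of the theorem of Abel et al.\ \cite{Abel} for sets with collinear points.

\medskip\noindent
\textbf{Open Problem.} Is $g(k)$ bounded by a polynomial in $k$? For all $k$ and $\ell$, does every finite planar set with sufficiently many points in the interior of its convex hull contain $\ell$ collinear points or span a convex polygon with exactly $k$ points in its interior?

\end{document}
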